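\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\MO}{\ensuremath{\mathsf{MAXORIENTATION}}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\ZPP}{\ensuremath{\mathsf{ZPP}}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Orienting Networks for Maximum Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how to direct the undirected edges of a network so that as many given
source--target pairs as possible are joined by directed paths. This problem is
known as maximum Steiner orientation.

We show that on mixed graphs with $n$ vertices it has no
$n^{1-\epsilon}$-approximation for any $\epsilon>0$, unless $\NP=\ZPP$. A factor
of $n$ is trivial, so this settles the approximability in terms of $n$.
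Previously, only constant factors had been ruled out. For $k$ pairs, we give an
$\tilde O(k^{2/3})$-approximation.

For undirected graphs, we improve the best known ratio from
$O(\log n/\log\log n)$ to $O(\sqrt{\log n})$. The integrality gap of our linear
program nearly matches this bound, and under the Small-Set Expansion Hypothesis
no constant ratio is possible.
\end{abstract}

\section{Introduction}
In many networks, a link can carry traffic in either direction but has to be
committed to one. Examples are one-way streets and the interactions between
proteins, whose directions are inferred from observed pairs of causes and
effects~\cite{MBZS}. In both cases we are given pairs of nodes and want to connect
as many as possible.

Exact algorithms for this task are well understood. Its approximability is not.
If some links are already directed, the known algorithms lose a polynomial factor,
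while the known lower bounds leave room even for a polylogarithmic ratio. If no
link is directed, it has been open whether a constant ratio can be achieved.

\medskip
\noindent\textbf{Problem Definition.}
A \emph{mixed graph} has undirected \emph{edges} and directed \emph{arcs}. An
\emph{orientation} turns every edge into an arc. It \emph{satisfies} a request
$r=(s_r,t_r)$ if it contains a directed path from $s_r$ to $t_r$. In \MO we are
given a mixed graph on $n$ vertices and $k$ requests, and we seek an orientation
that satisfies the largest number of them. We denote this number by $\OPT$. The
endpoints of requests are called \emph{terminals}. On undirected graphs we also
allow weights $w_r\ge0$ and maximize the satisfied weight. All lower bounds hold
for unit weights. We write $[m]=\{1,\dots,m\}$, and $\log$ has base two.

Our algorithms begin with a standard simplification~\cite{CKN,ESDSS}. As long as
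some cycle can be oriented as a directed cycle, we orient it in this way and
contract it. This does not change which sets of requests can be satisfied.
Afterwards the edges form a forest, and contracting its trees gives an acyclic
digraph. We also discard the requests that no orientation satisfies.

\medskip
\noindent\textbf{Our Results.}
Our main result concerns \emph{mixed} graphs. Unless $\NP=\ZPP$, there is no
$n^{1-\epsilon}$-approximation for any $\epsilon>0$, even on instances in which all
requests can be satisfied (Theorem~\ref{thm:hard}). This is optimal, since a
search tree from the best single source satisfies at least $\OPT/n$ requests. As
$k\le n^2$, the factors $k^{1/2-\epsilon}$ and $(nk)^{1/3-\epsilon}$ are excluded as
well. Hence the exponent in the $O((nk)^{1/3})$-approximation of Gamzu and
Medina~\cite{GM} cannot be lowered. In terms of $k$ alone, we give an
$O(k^{2/3}\log^{1/3}k)$-approximation (Theorem~\ref{thm:k}).

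The reduction builds on an idea that Abed et al.~\cite{Abed} used for scheduling
maintenance in networks. They encode a formula in a \emph{gate}, which gives a
constant gap. They then amplify the gap by sending many routes through a matrix of
copies of this gate. Every route has its own time slot, which keeps it from
switching to another route. Orientations have no time slots. Moreover, a gate
cannot be hard for only two routes, because the problem is polynomial for fixed
$k$~\cite{CKN}. We therefore send many routes through each gate, and we give every
route a \emph{slope} in place of a time slot.

For \emph{undirected} graphs, we give an $O(\sqrt{\log n})$-approximation
(Theorem~\ref{thm:alg}). It rests on a linear program (LP) that shows the following:
if a fraction $\beta$ of the requests can be satisfied, then we can efficiently
satisfy a fraction $\beta^2/4$. The LP has integrality gap
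$\Omega(\sqrt{\log n}/\log\log n)$ (Theorem~\ref{thm:gap}). Under the Small-Set
Expansion Hypothesis, no constant ratio is possible, even on trees
(Theorem~\ref{thm:sse}). We do not obtain a matching hardness bound for undirected
graphs.

\medskip
\noindent\textbf{Related Work.}
Arkin and Hassin~\cite{AH} showed that it is \NP-complete to decide whether all
requests in a mixed graph can be satisfied. Cygan, Kortsarz and Nutov~\cite{CKN}
solved this problem in time $n^{O(k)}$. Elberfeld et al.~\cite{ESDSS} proved
APX-hardness of the maximization version and gave the ratio
$O(\max\{n,k\}^{1/\sqrt2}\log n)$, which was improved in~\cite{GM}. The work closest
to our main result is that of W{\l}odarczyk~\cite{W}, who excluded every constant
factor by gap amplification. H\"orsch, Piecyk and Szil\'agyi~\cite{HPS} give a
recent overview.

For undirected graphs, Medvedovsky et al.~\cite{MBZS} proved APX-hardness and gave
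an $O(\log n)$-approximation. Gamzu, Segev and Sharan~\cite{GSS} improved the ratio
to $O(\log n/\log\log n)$, which is the best previous bound known to us.

Several of our tools have a history. Grids of gates were used for disjoint paths
by Guruswami et al.~\cite{GKRSY}. Taking slopes from a sphere goes back to
Behrend~\cite{Behrend}, and Hesse~\cite{Hesse} used convexity in this way to build
digraphs with many unique paths. Chuzhoy et al.~\cite{CGKT} used vector labels to
prevent switching between paths in hardness proofs for routing. Amplifying a gap
by random sampling and a union bound is due to Berman and Schnitger~\cite{BS}.
Rounding an LP on a tree from the root downwards is familiar from Garg, Konjevod
and Ravi~\cite{GKR}.

\section{Undirected Networks}\label{sec:undirected}
In this section the graph has no arcs. After the simplification it is a forest,
and we treat each tree separately. Requests with $s_r=t_r$ are always satisfied,
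so we remove them. Let $W>0$ be the total weight of the remaining requests, and let
$N\le\min\{n,2k\}$ be the number of their terminals.

\begin{theorem}\label{thm:alg}
Weighted \MO on undirected graphs has a deterministic polynomial-time
$4\sqrt{\log N}$-approximation algorithm.
\end{theorem}

\begin{proof}
Root the tree at a vertex $o$. Given an orientation, call a vertex \emph{up} if it
is the root or its parent edge points to the parent. Otherwise call it
\emph{down}. We assign a \emph{state} to every vertex.
\begin{itemize}
\item An up vertex has state $\up z$, where $z$ is the highest vertex of its
component in the subgraph induced by the up vertices.
\item A down vertex has state $\dn(v,z)$, where $v$ is its nearest up ancestor and
$\up z$ is the state of $v$.
\end{itemize}
The root has state $\up o$. For a vertex $u$ with parent $p$, the \emph{allowed
transitions} are as follows. If $p$ has state $\up z$, then $u$ has state $\up z$
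or $\dn(p,z)$. If $p$ has state $\dn(v,z)$, then $u$ has state $\dn(v,z)$ or
$\up u$. By induction on the depth, the assignments that obey these rules
correspond exactly to the orientations. There are $O(n^2)$ states.

The \emph{apex} $v_r$ of a request $r$ is the lowest common ancestor of $s_r$ and
$t_r$. Let $A_r$ consist of $v_r$ and its ancestors. For $z\in A_r$, put
$\tau_{r,z}=\dn(v_r,z)$ if $t_r\ne v_r$, and $\tau_{r,z}=\up z$ otherwise. Then $r$
is satisfied and $v_r$ is up if and only if, for some $z\in A_r$,
\begin{equation}\label{eq:event}
s_r\text{ has state }\up z\qquad\text{and}\qquad t_r\text{ has state }\tau_{r,z}.
\end{equation}
Each of the two conditions in~\eqref{eq:event} on its own forces $v_r$ to have
state $\up z$.

Our LP has a variable $x_{u,\omega}$ for every vertex $u$ and state $\omega$. It
has a variable $x_{u,\omega',\omega}$ for every $u\ne o$ and every allowed
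transition from a state $\omega'$ of the parent $p(u)$ to a state $\omega$ of $u$.
All variables are nonnegative.
\begin{align}
\max\quad&\sum_r w_r\sum_{z\in A_r}y_{r,z}\label{lp:obj}\\
\text{s.t.}\quad&x_{o,\up o}=1,\qquad x_{o,\omega}=0
 &&\forall\,\omega\ne\up o,\label{lp:root}\\
&\textstyle\sum_{\omega}x_{u,\omega',\omega}=x_{p(u),\omega'}
 &&\forall\,u\ne o,\ \omega',\label{lp:out}\\
&\textstyle\sum_{\omega'}x_{u,\omega',\omega}=x_{u,\omega}
 &&\forall\,u\ne o,\ \omega,\label{lp:in}\\
&y_{r,z}\le x_{s_r,\up z},\qquad y_{r,z}\le x_{t_r,\tau_{r,z}}
 &&\forall\,r,\ z\in A_r.\label{lp:y}
\end{align}
We solve this LP for the given instance and for the instance in which all requests
are reversed. Reversing all edges translates solutions between the two. Let
$\lambda$ be the larger optimum. Lemma~\ref{lem:relax} shows that
$\lambda\ge\OPT/2$. Lemma~\ref{lem:round} gives an orientation of value at least
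$\lambda^2/W$, and Lemma~\ref{lem:centroid} gives one of value at least
$W/(4\log N)$. The better of the two reaches their geometric mean, which is
$\lambda/(2\sqrt{\log N})\ge\OPT/(4\sqrt{\log N})$. \qed
\end{proof}

We now supply the three lemmas, starting with the bound on the optimum.

\begin{lemma}\label{lem:relax}
We have $\lambda\ge\OPT/2$.
\end{lemma}

\begin{proof}
The indicators of the states, the transitions and the events~\eqref{eq:event} of
an optimal orientation form a feasible LP solution. Its value is the satisfied
weight with an up apex. If we reverse all edges and all requests, the same requests
are satisfied and every down vertex becomes up. So every satisfied request is
counted in at least one of the two programs. \qed
\end{proof}

\begin{lemma}\label{lem:round}
From an LP solution of value $\lambda$ we can compute an orientation of value at
least $\lambda^2/W$ in polynomial time.
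\end{lemma}

\begin{proof}
Sample the states from the root downwards. If $p(u)$ has state $\omega'$, give $u$
the state $\omega$ with probability $x_{u,\omega',\omega}/x_{p(u),\omega'}$, using
fresh randomness. By \eqref{lp:root}--\eqref{lp:in} and induction, $u$ has state
$\omega$ with probability $x_{u,\omega}$.

Fix a request $r$ and let $y_r=\sum_{z\in A_r}y_{r,z}$. The terminals $s_r$ and $t_r$
lie below different children of $v_r$, or one of them equals $v_r$. Their states
are therefore independent given the state of $v_r$. Both conditions
in~\eqref{eq:event} imply that this state is $\up z$, and the events for different
$z$ are disjoint. Summing over those $z$ with $x_{v_r,\up z}>0$, we find that $r$
is satisfied with probability at least
\[
\sum_z\frac{x_{s_r,\up z}\cdot x_{t_r,\tau_{r,z}}}{x_{v_r,\up z}}
\ \ge\ \sum_z\frac{y_{r,z}^2}{x_{v_r,\up z}}\ \ge\ y_r^2 .
\]
The last step uses the Cauchy--Schwarz inequality, the bound
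$\sum_zx_{v_r,\up z}\le1$, and the fact that $y_{r,z}=0$ for all omitted $z$. By
Cauchy--Schwarz again, the expected value is at least
$\sum_rw_ry_r^2\ge\lambda^2/W$.

To derandomize, fix the states from the root downwards by the method of conditional
expectations. The conditional probabilities of the events~\eqref{eq:event} are
obtained by multiplying transition matrices along paths of the tree. \qed
\end{proof}

The last lemma is essentially due to Medvedovsky et al.~\cite{MBZS}.

\begin{lemma}\label{lem:centroid}
On a tree, we can compute an orientation of value at least $W/(4\log N)$ in
polynomial time.
\end{lemma}

\begin{proof}
Delete a \emph{center}, that is, a vertex whose removal leaves at most half of the
terminals in each component. Recurse on the components with at least two terminals.
The recursion has at most $\log N$ levels. Assign every request to the first center
deleted from its path. Some level receives weight at least $W/\log N$.

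In each component of that level, direct every branch at the center entirely towards
the center or entirely away from it, using independent fair coins. Every request
assigned to the level is satisfied with probability at least $1/4$. Conditional
expectations make the choice deterministic. \qed
\end{proof}

\section{Mixed Networks}\label{sec:mixed}
We now allow arcs. We first describe the gate, then prove the hardness result, and
finally give an algorithm whose ratio depends only on $k$.

Our starting point is a theorem of H{\aa}stad~\cite{Hastad}: it is \NP-hard to
distinguish satisfiable 3-CNF formulas from \emph{bad} ones, in which every
assignment satisfies at most $9/10$ of the clauses. Let $\varphi$ be a formula with
$m$ clauses and at most $3m$ variables. By repeating all clauses equally often, we
may assume that $m$ exceeds any given constant.

The \emph{gate} of $\varphi$ has one vertex for every literal, and an edge
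$\{X,\neg X\}$ for every variable $X$. For every clause $C$ it has two vertices
$C^{\mathrm{in}}$ and $C^{\mathrm{out}}$. For every literal $L$ of $C$ it has the arcs
$(C^{\mathrm{in}},\neg L)$ and $(L,C^{\mathrm{out}})$. The gate has at most $8m$
vertices. We identify an orientation of the gate with the assignment that makes
the head of every edge true.

\begin{lemma}\label{lem:gate}
An orientation of the gate contains a path from $C^{\mathrm{in}}$ to
$C^{\mathrm{out}}$ if and only if its assignment satisfies $C$.
\end{lemma}

\begin{proof}
A true literal $L$ of $C$ gives the path
$C^{\mathrm{in}},\neg L,L,C^{\mathrm{out}}$. Conversely, every path starts with an arc
to $\neg L$ for some literal $L$ of $C$. If it continues to $L$, then $L$ is true.
Otherwise it moves directly to $C^{\mathrm{out}}$, since vertices of the form
$\tilde C^{\mathrm{out}}$ have no outgoing arcs in the gate. In that case $C$
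contains both $L$ and $\neg L$ and is satisfied. \qed
\end{proof}

One gate gives a gap of $10/9$. We would like each request to test many clauses in
a row. The difficulty is that a path can enter a gate at one clause and leave it at
another. The next construction makes this useless.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there is a randomized polynomial-time reduction from 3-CNF
formulas to instances of \MO with $k\ge n^{2-\epsilon}$ distinct requests that has
the following properties.
\begin{enumerate}
\item If the formula is satisfiable, some orientation satisfies all requests.
\item If the formula is bad, then with probability at least $1/2$ every orientation
satisfies fewer than $n$ requests.
\end{enumerate}
Consequently, \MO has no polynomial-time $n^{1-\epsilon}$-approximation algorithm
unless $\NP=\ZPP$.
\end{theorem}

\begin{proof}
Let $d=\max\{3,\lceil7/\epsilon\rceil\}$ and $\ell=14d\lceil\log m\rceil$.

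\paragraph{Slopes and routes.}
The squared Euclidean lengths of the vectors in $[m]^d$ take at most $dm^2$ values.
Hence we can find a set $D\subseteq[m]^d$ of at least $m^{d-2}/d$ vectors of equal
length. We call them \emph{slopes}. A \emph{route} is a pair
$r=(x,u)\in[m]^d\times D$. Its \emph{position} in layer $i\in\{0,\dots,\ell+1\}$ is
$x+iu$, which lies in the box $Y=[(\ell+2)m]^d$.

\paragraph{Vertices and edges.}
Layer $0$ has a source $s_x$ at every position $x\in[m]^d$. Layer $\ell+1$ has a
target $t_y$ at every position $y\in Y$. Each layer $i\in[\ell]$ has its own copy
$G_{i,y}$ of the gate at every position $y\in Y$. The gates contain all edges of
the graph.

\paragraph{Links and requests.}
For every route $r=(x,u)$, choose clauses $C_{r,1},\dots,C_{r,\ell}$ uniformly at
random. All these choices are independent. Add the following $\ell+1$ arcs, which
we call the \emph{links} of $r$:
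\begin{itemize}
\item an arc from $s_x$ to $C_{r,1}^{\mathrm{in}}$ in $G_{1,x+u}$;
\item for $1\le i<\ell$, an arc from $C_{r,i}^{\mathrm{out}}$ in $G_{i,x+iu}$ to
$C_{r,i+1}^{\mathrm{in}}$ in $G_{i+1,x+(i+1)u}$;
\item an arc from $C_{r,\ell}^{\mathrm{out}}$ in $G_{\ell,x+\ell u}$ to
$t_{x+(\ell+1)u}$.
\end{itemize}
The request of $r$ is $(s_x,t_{x+(\ell+1)u})$. Different routes have different
requests.

\paragraph{Size.}
The construction gives
\begin{equation}\label{eq:size}
m^d\le n\le8m^{d+1}(\ell+2)^{d+1}\qquad\text{and}\qquad
m^{2d-2}/d\le k\le m^{2d}.
\end{equation}
For fixed $d$ and large $m$, we get $n\le m^{d+2}$ and $k\ge m^{2d-3}$. Thus the
reduction takes polynomial time and $k\ge n^{2-7/(d+2)}\ge n^{2-\epsilon}$.

\paragraph{The gap.}
If $\varphi$ is satisfiable, orient all gates according to a satisfying assignment.
By Lemma~\ref{lem:track} below, this satisfies every request. The second property
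is Lemma~\ref{lem:sound}.

Now run an $n^{1-\epsilon}$-approximation algorithm on the instance, and accept if
it satisfies at least $n$ requests. A satisfiable formula is always accepted,
because $k/n^{1-\epsilon}\ge n$. A bad formula is rejected with probability at least
$1/2$. Hence $\NP\subseteq\mathsf{coRP}$, which implies $\NP=\ZPP$. \qed
\end{proof}

Two lemmas remain. The first says that the slopes keep every request on its route.

\begin{lemma}\label{lem:track}
An orientation satisfies the request of $r=(x,u)$ if and only if, for every
$i\in[\ell]$, the assignment of $G_{i,x+iu}$ satisfies $C_{r,i}$.
\end{lemma}

\begin{proof}
If all these clauses are satisfied, we join the links of $r$ by the paths from
Lemma~\ref{lem:gate}.

Conversely, consider a path from $s_x$ to $t_{x+(\ell+1)u}$. Only links change the
layer or the position. Each link advances by one layer and changes the position by
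a slope. So the path uses $\ell+1$ links, and their slopes satisfy
$u_0+\dots+u_\ell=(\ell+1)u$. Taking inner products with $u$ gives
\[
\sum_{i=0}^{\ell}\langle u_i,u\rangle=(\ell+1)\|u\|^2 .
\]
All slopes have the same length. Hence $\langle u_i,u\rangle\le\|u\|^2$, with equality
only if $u_i=u$. It follows that $u_i=u$ for all $i$.

The path therefore leaves layer $i$ at position $x+iu$ along a link of slope $u$.
Only the route $(x,u)$ has such a link. So the path uses exactly the links of $r$,
and it crosses $G_{i,x+iu}$ from $C_{r,i}^{\mathrm{in}}$ to $C_{r,i}^{\mathrm{out}}$.
Lemma~\ref{lem:gate} completes the proof. \qed
\end{proof}

The second lemma uses that there are far fewer edges than requests.

\begin{lemma}\label{lem:sound}
If $\varphi$ is bad, then with probability at least $1/2$ every orientation
satisfies fewer than $n$ requests.
\end{lemma}

\begin{proof}
The vertices and edges do not depend on the random choices. The edges form a
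matching, so there are at most $2^{n/2}$ orientations. Fix one of them. It
determines an assignment for each gate, and each of these assignments satisfies a
random clause with probability at most $9/10$.

By Lemma~\ref{lem:track}, whether the request of $r$ is satisfied depends only on
$C_{r,1},\dots,C_{r,\ell}$. These events are therefore independent for different
routes. Since $(9/10)^7<1/2$, each has probability at most
$(9/10)^\ell\le m^{-2d}\le1/k$. The probability that at least $n$ of them occur is
at most $\binom kn k^{-n}\le1/n!$. A union bound over the orientations gives the
failure probability $2^{n/2}/n!<1/2$. \qed
\end{proof}

Both lemmas also hold for $d=\lceil\log m/\log\log m\rceil$. With this choice,
\eqref{eq:size} gives $n=m^{d+O(1)}$ and $k\ge n^2/m^{O(1)}$, and
$\log m=O(\sqrt{\log n\log\log n})$. So for some constant $c$, even the ratio
$n/2^{c\sqrt{\log n\log\log n}}$ is impossible, unless \NP has zero-error algorithms
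with quasi-polynomial expected running time.

The hard instances have almost $n^2$ requests. For few requests, the trivial ratio
$k$ can be improved by a polynomial factor, however large the graph is. Like
Gamzu and Medina~\cite{GM}, we either serve many requests through one place or
select paths that do not meet. The new step is a count of triangles.

\begin{theorem}\label{thm:k}
\MO on mixed graphs has a polynomial-time $O(k^{2/3}\log^{1/3}k)$-approximation
algorithm for $k\ge2$.
\end{theorem}

\begin{proof}
Simplify the instance, and let $k$ now count the remaining requests. For trees
$T,T'$ of the forest, write $T\preceq T'$ if $T'$ is reachable from $T$ in the
contracted digraph. This is a partial order. Call $T$ \emph{available} for $r$ if it
lies between the trees of $s_r$ and $t_r$ in this order. Choose a tree $T$ that is
available for the largest number $x$ of requests. We compute two orientations.

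For the first, a backward search from $T$ orients the trees that strictly precede
$T$ so that all their vertices reach $T$. A forward search orients the trees that
strictly follow $T$ so that all their vertices are reached from $T$. No tree is
oriented twice. Each of the $x$ requests now has an entry and an exit vertex in
$T$. Applying Lemma~\ref{lem:centroid} to these pairs satisfies at least
$x/(4\log(2k))$ requests.

For the second, fix for every request $r$ a path $P_r$ that satisfies it in some
orientation. Let $\Gamma$ be the graph on the requests in which $r$ and $r'$ are
adjacent if $P_r$ and $P_{r'}$ visit a common tree. Fix one such tree $T_{rr'}$ for
each edge of $\Gamma$. The requests of an independent set of $\Gamma$ can be
satisfied simultaneously.

Consider a triangle $r,r',r''$ of $\Gamma$. Any two of its three trees lie on a
common path, so the three trees form a chain. Say $T_{rr'}$ is in the middle. It
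lies between two trees of $P_{r''}$ and is therefore available for $r''$. Charging
the triangle to the edge $rr'$ shows that $\Gamma$ has at most $x|E(\Gamma)|$
triangles.

Let $\Delta$ be the average degree of $\Gamma$. The greedy algorithm for Tur\'an's
theorem finds an independent set of size at least $k/(\Delta+1)$. Let $d_r$ be the
degree of $r$, and let $e_r$ be the number of edges among its neighbors. We have
$\sum_re_r\le3x\cdot k\Delta/2$, so some $r$ satisfies $d_r-e_r/(3x)\ge\Delta/2$. Its
neighborhood has at least $\Delta/2$ vertices and average degree at most $6x$. There
the greedy algorithm finds at least $\Delta/(14x)$ independent vertices. The larger
of the two independent sets has size $\Omega(\sqrt{k/x})$.

The better orientation thus satisfies
$\Omega(\max\{x/\log(2k),\sqrt{k/x}\})=\Omega((k/\log(2k))^{1/3})$ requests, while
$\OPT\le k$. \qed
\end{proof}

\section{Lower Bounds on Trees}\label{sec:trees}
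We return to undirected graphs. Both lower bounds come from one construction.

Let $(b,c)$ be a random pair with a symmetric distribution on $U\times U$, where $U$
is a finite set. Let $\mu$ be the distribution of $b$, which we assume to be
positive on $U$. Write $P(b,Z)$ for the probability that $c\in Z$ given $b$. Then
$\E_bP(b,Z)=\mu(Z)$.

Fix an integer $q\ge2$ and put $h=q(q+1)$. The vertices of our tree are the
sequences over $U$ of length at most $h$, and the parent of a sequence is obtained
by deleting its last entry. We divide the positions $1,\dots,h$ into $q$
\emph{stages} of $q+1$ consecutive positions. The last position of a stage is its
\emph{seed}, and the others are \emph{ordinary}. Let $\sigma(i)$ be the seed of the
stage of $i$. For every leaf $a=(a_1,\dots,a_h)$, every ordinary position $i$ and
every $c\in U\setminus\{a_i\}$, we create a request
\[
\text{from }a\text{ to }(a_1,\dots,a_{i-1},c)\qquad\text{of weight}\qquad
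\frac1q\,P(a_{\sigma(i)},\{c\})\prod_{j=1}^h\mu(a_j).
\]

Fix an orientation, and draw $a_1,\dots,a_h$ independently from $\mu$. Let
$Z_i\subseteq U$ be the set of those $c$ for which $(a_1,\dots,a_{i-1},c)$ is down.
This set depends only on $a_1,\dots,a_{i-1}$. Call position $i$ \emph{alive} if
$a_j\notin Z_j$ for all $j\ge i$. The value of the orientation equals
\begin{equation}\label{eq:value}
\frac1q\,\E\sum_{i\text{ ordinary and alive}}P(a_{\sigma(i)},Z_i).
\end{equation}
Downward edges are needed to reach targets, but they cut off sources. The following
lemma quantifies this conflict.

\begin{lemma}\label{lem:alive}
Every orientation satisfies $\E\sum_{i\text{ alive}}\mu(Z_i)\le\ln(h+1)$.
\end{lemma}

\begin{proof}
Let $X$ be the sum, and put
$M_i=\prod_{j\ge i}\mathbf 1[a_j\notin Z_j]\,e^{\mu(Z_j)}$. Given the earlier
entries, the factor for $j$ has expectation $(1-\mu(Z_j))e^{\mu(Z_j)}\le1$. Hence
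$\E M_i\le1$. The alive positions form a suffix. So $e^X=M_i$ for the first alive
position $i$, and $e^X=1$ if there is none. Thus $\E e^X\le h+1$, and Jensen's
inequality gives the claim. \qed
\end{proof}

We first show that the LP of Section~\ref{sec:undirected} cannot be rounded much
better than in Theorem~\ref{thm:alg}.

\begin{theorem}\label{thm:gap}
There are arbitrarily large binary trees with requests of equal weight on which the
optimum of \eqref{lp:obj}--\eqref{lp:y} is
$\Omega(\sqrt{\log n}/\log\log n)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $b$ and $c$ be independent and uniform on $U=\{0,1\}$. All requests have the
same weight, and their total weight is $q/2$. Since $P(b,Z)=\mu(Z)$,
equation~\eqref{eq:value} and Lemma~\ref{lem:alive} give $\OPT\le\ln(h+1)/q$.

We obtain an LP solution from a random orientation. Mark every vertex whose depth
is a seed independently with probability $1/q$. All edges below marked vertices and
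all edges in seed positions point upwards. Every other edge points downwards
independently with probability $1/q$. Let the $x$-variables be the probabilities of
the states and transitions. They satisfy \eqref{lp:root}--\eqref{lp:in}.

For a request $r$ and $z\in A_r$, let $F_z$ be the event that $v_r$ has state
$\up z$ and no vertex of $A_r$ is marked. At most $q-1$ vertices of $A_r$ can be
marked, so $\sum_z\Pr[F_z]\ge(1-1/q)^q\ge1/4$. Given $F_z$, the target has state
$\dn(v_r,z)$ with probability $1/q$. The source has state $\up z$ if, on the path
from $v_r$ to $s_r$, the remaining edges of the current stage point upwards and the
last vertex of that stage is marked. Given $F_z$, this has probability at least
$(1-1/q)^q/q\ge1/(4q)$.

Hence $y_{r,z}=\Pr[F_z]/(4q)$ satisfies~\eqref{lp:y}, and the LP value is at least
$(q/2)/(16q)=1/32$. The claim follows because $n=2^{h+1}-1$ and so
$q=\Theta(\sqrt{\log n})$. \qed
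\end{proof}

The Small-Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS}
states that for every $\eta>0$ there is a $\delta>0$ for which the following is
\NP-hard: distinguish regular graphs in which some set containing a $\delta$
fraction of the vertices has expansion at most $\eta$ from those in which all such
sets have expansion at least $1-\eta$.

We use the main theorem of Raghavendra, Steurer and Tulsiani~\cite{RST}. Under
SSEH, for every $q$ and all $\xi,\gamma>0$, it is \NP-hard to distinguish the
following cases for a symmetric pair $(b,c)$, given as a weighted graph.
\begin{description}
\item[Yes:] Some $Z$ has $\mu(Z)=1/q$ and $\Pr[c\notin Z\mid b\in Z]\le\xi+o(\xi)$.
\item[No:] Every $Z$ has $\Pr[b,c\in Z]\le\Gamma_{1-\xi/2}(\mu(Z))+\gamma$.
\end{description}
Here $\Gamma_\rho(\alpha)$ is the probability that two $\rho$-correlated standard
Gaussians both fall in a half-line of measure $\alpha$. Hypercontractivity gives
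$\Gamma_\rho(\alpha)\le\alpha^{2/(1+\rho)}$~\cite{OD}. We fix a small absolute constant
$\xi$. Then the bound in the Yes case is at most $1/2$. The bound in the No case is
at most $\mu(Z)^{1+\kappa}+\gamma$ for an absolute constant $\kappa>0$.

\begin{theorem}\label{thm:sse}
Under SSEH, it is \NP-hard to approximate \MO on undirected trees within any
constant factor.
\end{theorem}

\begin{proof}
Let $q$ be a large constant and $\gamma=1/q^2$. The tree built from the given pair
has polynomial size.

\paragraph{The Yes case.}
Say that a stage of a sequence \emph{succeeds} if its ordinary entries lie outside
$Z$ and its seed entry lies in $Z$. Make $(a_1,\dots,a_i)$ down if $i$ is ordinary,
$a_i\in Z$, and no earlier stage has succeeded. Make all other vertices up.

The stages of a random leaf succeed independently, each with probability
$(1-1/q)^q/q\ge1/(4q)$. So some stage succeeds with probability at least
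$1-e^{-1/4}>1/5$. In the first successful stage, all $q$ ordinary positions are alive
and have $Z_i=Z$. The seed entry of that stage has distribution $\mu$ conditioned on
$Z$, so $P(a_{\sigma(i)},Z)$ has conditional expectation at least $1/2$.
By~\eqref{eq:value}, we get $\OPT\ge1/10$.

\paragraph{The No case.}
Put $K=q/\ln^2q$. For $Z\subseteq U$, let $B(Z)=\{b: P(b,Z)>K\mu(Z)\}$. If
$\mu(Z)\ge1/K$, then $B(Z)$ is empty. Otherwise $\mu(B(Z))\le1/K$ by Markov's
inequality, so $B(Z)\cup Z$ has measure at most $2/K$. In both cases,
\[
\E_b\bigl[\mathbf 1[b\in B(Z)]\,P(b,Z)\bigr]=\Pr[b\in B(Z),\ c\in Z]
\le(2/K)^{1+\kappa}+\gamma .
\]
Now fix any orientation. In~\eqref{eq:value}, we use
\[
P(a_{\sigma(i)},Z_i)\le K\mu(Z_i)
+\mathbf 1[a_{\sigma(i)}\in B(Z_i)]\,P(a_{\sigma(i)},Z_i).
\]
We bound the sum of the first terms by Lemma~\ref{lem:alive}. We sum the second
terms over all $q^2$ ordinary positions, alive or not. Here $a_{\sigma(i)}$ is
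independent of $Z_i$, because $\sigma(i)>i$. Altogether,
\[
\OPT\le\frac Kq\ln(h+1)+q\bigl((2/K)^{1+\kappa}+\gamma\bigr),
\]
which tends to zero as $q$ grows.

\paragraph{Removing the weights.}
Let $k$ be the number of weighted requests. Replace a request of weight $w\le1$ by
$\lfloor100kw\rfloor$ unit requests, each starting at a new leaf attached to the old
source. After division by $100k$, the optimum has not increased and has dropped by
at most $1/100$. So the gap still exceeds any constant for large $q$. \qed
\end{proof}

\section{Conclusion}
On mixed graphs, serving the best single source is optimal up to a factor of
$n^{\epsilon}$. Gates that are shared by many routes amplify a constant gap almost
as far as the number of vertices allows, once the routes are kept apart by their
slopes. Our reduction is randomized, and it would be interesting to obtain the
same bound assuming only $\mathsf P\ne\NP$. In terms of the number of requests, the
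best possible exponent lies between $1/2$ and $2/3$.

On undirected graphs, the ratio is at most $O(\sqrt{\log n})$, and it is not
constant under SSEH. The integrality gap suggests that $1/2$ is the right exponent
of $\log n$. Proving this, or excluding a constant ratio without SSEH, remains open.

\end{document}
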